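\documentclass[12pt,oneside]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=100pt]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks]{hyperref}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\G}{\mathcal G}
\newcommand{\U}{\mathcal U}
\newcommand{\V}{\mathcal V}
\newcommand{\sd}{\mathbin{\triangle}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\odd}{odd}
\DeclareMathOperator{\rank}{rank}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{prob}[thm]{Problem}
\setlist[enumerate]{label=(\arabic*)}

\title{Treeable groups with outer actions\\ that do not lift}
\author{Claude}
\date{Autonomous unpublished manuscript}

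\begin{document}
\maketitle

\begin{abstract}
We construct a locally free group, orbit equivalent to a free group, with an outer action on $2^\N/E_0$ that has no lift. Thus treeability, which is necessary for all outer actions of a countable group to lift, is not sufficient.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Lifts of outer actions}

Let $E$ be a \textbf{countable Borel equivalence relation (CBER)} on a standard Borel space $X$. Write $\Aut_B(E)$ for the group of Borel bijections of $X$ that permute the $E$-classes, $\Inn_B(E)$ for the subgroup that preserves every class, and $\Out_B(E)$ for the quotient. An \textbf{outer action} of a countable group $G$ on $X/E$ is a morphism $G\to\Out_B(E)$. A \textbf{lift} of it is a morphism $G\to\Aut_B(E)$ that induces it. Following Frisch, Kechris and Shinko \cite{FKS22}, we denote by $\G$ the class of countable groups all of whose outer actions lift.

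A countable group is \textbf{treeable} if it has a free probability measure preserving (\textbf{pmp}) action whose orbits are the components of an acyclic Borel graph. Two groups are \textbf{orbit equivalent} if they have free pmp actions with the same orbits. We write $\F_n$ for the free group of rank $n\le\infty$, and $E_0$ for eventual equality on $2^\N$.

\subsection{Lifting and treeability}

Free groups clearly belong to $\G$. It is proved in \cite{FKS22} that amenable groups do too, extending a measure-theoretic result of Feldman, Sutherland and Zimmer \cite{FSZ89}, and that so do amalgamated free products of finite groups. In the other direction, every group in $\G$ is treeable \cite[Proposition 4.11]{FKS22}, by an argument that goes back to Connes and Jones \cite{CJ85}. Problem 7.1 of \cite{FKS22} asks for a characterization of $\G$, and Problem 4.12 asks whether all outer actions on $2^\N/E_0$ lift.

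The natural candidate for $\G$ is the class of treeable groups. The same candidate appears in operator algebras. Popa \cite{Pop21} introduced the class $\mathcal{VC}$ of groups whose free cocycle actions on II$_1$ factors can all be untwisted, and speculated that it might be the class of treeable groups \cite[Remarks 4.5]{Pop21}. Popa, Shlyakhtenko and Vaes \cite[Section 6]{PSV20} took up this speculation for the analogous class $\mathcal{VC}_{\mathrm{Cartan}}$, defined using Cartan inclusions, and proved that its members are treeable. Cocycle actions on the hyperfinite II$_1$ factor that cannot be untwisted are given in \cite[Theorem 0.2]{Pop21}. They come from groups with an infinite subgroup that has relative property (T) or a non-amenable centralizer, and such groups are not treeable.

\subsection{Main results}

We show that there is a second obstruction to lifting, which applies to treeable groups and already appears for $E_0$. A group is \textbf{locally free} if its finitely generated subgroups are free.

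\begin{thm}\label{mainA}
There is a countable locally free group $G$ such that
\begin{enumerate}
\item $G$ is treeable, and in fact orbit equivalent to $\F_\infty$;
\item no strongly ergodic free pmp action of $G$ is treeable;
\item $G$ has an outer action on $2^\N/E_0$ with no lift.
\end{enumerate}
\end{thm}

This is proved in Section \ref{secLF}. The outer action in (3) lifts on every finitely generated subgroup, since these are free. It is free on $2^\N/E_0$, and it has no lift even after a null set is discarded. Hence $G\notin\mathcal{VC}_{\mathrm{Cartan}}$, and the Cartan form of Popa's speculation is false. Also, membership in $\G$ is not an invariant of orbit equivalence.

A different construction, in Section \ref{secFC}, gives an example of finite cost.

\begin{thm}\label{mainB}
There is a group orbit equivalent to $\F_5$ that has an outer action on $2^\N/E_0$ with no lift.
\end{thm}

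Together with the lifting theorem for compressible CBERs in \cite{FKS22}, either example settles the lifting problem for aperiodic hyperfinite CBERs (see Section \ref{secHF}).

\begin{cor}\label{mainC}
For an aperiodic hyperfinite CBER $E$ on $X$, the following are equivalent:
\begin{enumerate}
\item $E$ is compressible.
\item Every outer action on $X/E$ lifts.
\item Every outer action of a treeable group on $X/E$ lifts.
\end{enumerate}
\end{cor}

Treeability is instead equivalent to a weaker lifting property: all outer actions lift after taking their product with one fixed action on $E_0$ (Proposition \ref{twist}). Our examples are infinitely generated, and we do not decide whether finitely generated treeable groups belong to $\G$. Nor do we decide Popa's speculation for II$_1$ factors.

The proof has two parts. In Section \ref{secE0} we attach to every infinite group an outer action on $2^\N/E_0$. Any lift of it has a homological substitute for a treeing and, by a theorem of Chifan and Ioana \cite{CI10}, has strongly ergodic components. We then construct treeable groups for which these two properties are incompatible. The link between them is a counting inequality (Lemma \ref{count}), which turns a treeing, or its homological substitute, into almost invariant sets.

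Both constructions use a word $ta_0ta_1\cdots ta_rt$. We take this word, and its use with a finite height function (Lemma \ref{sweep}), from OpenAI's example of a group without fixed price \cite{Ope26}. Height functions are used in a related way by Poulin and Wr\'obel \cite{PW26}. The lower bound in \cite{Ope26} concerns the Bernoulli shift and is proved using finite models and small cancellation. Since a lift need not be a Bernoulli shift, we need a different argument, which uses nothing beyond strong ergodicity.

\section{Preliminaries}

All groups are countable. We write actions on the right, $x\mapsto xg$; taking inverses converts them to left actions. Probability spaces are standard and non-atomic, and in statements about pmp actions we discard invariant null sets without comment. If $G$ acts on $X$ and $H\le G$, then $E_H$ is the orbit equivalence relation of $H$. A tuple in a group is \textbf{free} if it is a free basis of the subgroup it generates.

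\subsection{Treeings and cost}

An \textbf{edge} of a CBER $E$ is a two-element subset of an $E$-class. A \textbf{graphing} of $E$ is a Borel set of edges whose connected components are the $E$-classes, and a \textbf{treeing} is an acyclic graphing. If $E$ preserves a probability measure $\mu$, the \textbf{cost} of a Borel set of edges $T$ is
\[
\nu(T)=\tfrac12\int\deg_T(x)\,d\mu(x).
\]
This defines a measure $\nu$ on the edges. The cost of $E$ is the infimum of the costs of its graphings.

\begin{thm}[Gaboriau, Hjorth]\label{cost}
\leavevmode
\begin{enumerate}
\item Every treeing of a pmp CBER attains its cost. If the cost is finite, every graphing that attains it is a treeing.
\item If an infinite group has a free pmp action with a treeing of cost $n\in\{1,2,\ldots,\infty\}$, then it is orbit equivalent to $\F_n$.
\end{enumerate}
\end{thm}

For (1), see \cite[IV.1, I.11]{Gab00}. For (2), all treeable free pmp actions of a group have the same cost \cite[VI.21]{Gab00}, so we may pass to an ergodic component. An ergodic treeable relation of cost $n$ is generated by a free action of $\F_n$ by \cite{Hjo06}.

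A free pmp action of $\Z$ or of an infinite locally finite group has a treeing of cost $1$, and that of a finite group $B$ has one of cost $1-1/|B|$. For a free action of a free product, the union of treeings for the factors is a treeing.

The next lemma records what the usual proof that treeability passes to subrelations gives (see \cite{Gab00}, \cite{JKL02}).

\begin{lem}\label{subtree}
Let $T$ be a treeing of a CBER $E$ and let $S\subseteq E$ be a CBER. Then $S$ has a treeing that contains every edge of $T$ which is an edge of $S$.
\end{lem}
\begin{proof}
Enumerate the $T$-neighbors of each point in a Borel way. Let $C$ be an $S$-class. From each point of $[C]_E\setminus C$, draw an arrow to its first neighbor that is closer to $C$. The arrows partition $[C]_E$ into subtrees, each containing exactly one point of $C$. Contracting these subtrees gives a tree on $C$, which retains all edges of $T$ inside $C$. The construction is Borel.
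\end{proof}

We will also use \textbf{co-induction}, in the following form. Given countably many subgroups $H_i\le G$ and pmp actions of $H_i$ on spaces $Z_i$, possibly with atoms, there is a free pmp action of $G$ whose restriction to each $H_i$ factors onto $Z_i$. One takes the product of the co-induced actions with a Bernoulli shift; see \cite[Section 10]{Kec10}.

\subsection{Strong ergodicity}

For a pmp action of $G$ on $(X,\mu)$, a finite set or tuple $\Sigma$ in $G$, and a Borel set $U\subseteq X$, put
\[
\partial_\Sigma U=\max_{g\in\Sigma}\mu(U\sd Ug).
\]
The action is \textbf{strongly ergodic} if for every $\theta\in(0,\frac12]$ there are a finite $\Sigma\subseteq G$ and $\varepsilon>0$ such that $\partial_\Sigma U\ge\varepsilon$ whenever $\theta\le\mu(U)\le\frac12$. The function $g\mapsto\mu(U\sd Ug)$ is symmetric and subadditive. So, after decreasing $\varepsilon$, we can replace $\Sigma$ by any finite set generating a group that contains $\Sigma$.

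\begin{thm}[{\cite[Theorem 1]{CI10}}]\label{CI}
Let $\Gamma$ be a countable group and let $S$ be a subequivalence relation of the orbit relation of the Bernoulli shift on $[0,1]^\Gamma$. Then $[0,1]^\Gamma$ has a countable partition into $S$-invariant measurable sets $X_0,X_1,\ldots$ such that $S$ is hyperfinite on $X_0$ and strongly ergodic on each $X_i$ with $i\ge1$.
\end{thm}

\section{Outer actions on \texorpdfstring{$2^\N/E_0$}{the quotient by E0}}\label{secE0}

For a finite set $\xi$ of edges, let $\odd(\xi)$ be the set of its vertices of odd degree.

\begin{defn}
An \textbf{additive combing} of a CBER $E$ is a Borel map $\gamma$ assigning to each $(x,y)\in E$ a finite set of edges in $[x]_E$, such that for all $E$-equivalent $x,y,z$,
\[
\odd(\gamma(x,y))=\{x\}\sd\{y\},\qquad \gamma(x,z)=\gamma(x,y)\sd\gamma(y,z).
\]
\end{defn}

It follows that $\gamma(x,x)=\varnothing$ and $\gamma(x,y)=\gamma(y,x)$. Every treeing gives an additive combing, in which $\gamma(x,y)$ is the path from $x$ to $y$.

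The following construction is a variant of the one in \cite{CJ85} and \cite[Proposition 4.11]{FKS22}. In place of a free group mapping onto $G$, it uses a mod $2$ version of the free abelianized extension, described as in the Magnus embedding.

\begin{thm}\label{test}
Every infinite group $G$ has an outer action $\alpha_G$ on $2^\N/E_0$, free on this quotient, with the following property. If $\alpha_G$ lifts, even just on an invariant conull Borel set, then $G$ has a free pmp action such that
\begin{enumerate}
\item $E_G$ has an additive combing;
\item every non-amenable $H\le G$ acts strongly ergodically on some $H$-invariant set of positive measure.
\end{enumerate}
\end{thm}
\begin{proof}
Let $\widehat G$ be the set of pairs $(\xi,g)$, where $g\in G$ and $\xi$ is a finite set of two-element subsets of $G$ with $\odd(\xi)=\{1\}\sd\{g\}$. This is a countable group under
\[
(\xi,g)(\zeta,h)=(\xi\sd g\zeta,\ gh),
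\]
where $g\zeta$ is the left translate of $\zeta$. The projection $\widehat G\to G$ is onto. Its kernel $A$ is an infinite abelian group of exponent $2$, and so is locally finite.

Consider the Bernoulli shift on $([0,1]^{\widehat G},\mu)$. It is $A$-ergodic, so by the ergodic decomposition theorem there is an $A$-invariant conull Borel set on which $\mu$ is the only $A$-invariant probability measure. Intersecting the translates of this set with the free part of the shift, we obtain a $\widehat G$-invariant conull Borel set $X$. On $X$, the relation $E_A$ is aperiodic, hyperfinite, non-smooth and uniquely ergodic. By the classification in \cite{DJK94}, it is Borel isomorphic to $E_0$, and $\mu$ corresponds to the unique $E_0$-invariant probability measure. Let $\alpha_G$ be the outer action of $G=\widehat G/A$ on $X/E_A$. It is free, since $\widehat G$ acts freely on $X$.

Suppose that $(x,g)\mapsto x*g$ is a lift, after shrinking $X$ by an invariant null set if necessary. Then $x*g=x\sigma(x,g)$ for a unique element $\sigma(x,g)=(\xi(x,g),g)$ of $\widehat G$. In particular, the action $*$ is free and preserves $\mu$. The identity $\sigma(x,gh)=\sigma(x,g)\sigma(x*g,h)$ says that
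\[
\xi(x,gh)=\xi(x,g)\sd g\,\xi(x*g,h).
\]
Therefore
\[
\gamma(x,x*g)=\bigl\{\{x*k,\ x*k'\}:\{k,k'\}\in\xi(x,g)\bigr\}
\]
defines an additive combing, which proves (1).

For (2), apply Theorem \ref{CI} to the orbit relation of $H$ under $*$. A free pmp action of a non-amenable group is not hyperfinite, so some $X_i$ with $i\ge1$ has positive measure.
\end{proof}

\section{Almost invariant sets from additive combings}

\subsection{A counting inequality}\label{secCount}

Fix a free pmp action of a group $G$ on $(X,\mu)$ and an additive combing $\gamma$ of $E_G$. Fix also a Borel injection $\iota$ from the set of edges of $E_G$ into $(0,1)$. For $K\le G$ and $(x,y)\in E_G$, put
\[
\rho_K(x,y)=\max\{\iota(e): e\in\gamma(x,y),\ e\text{ is not an edge of }E_K\},
\]
where $\max\varnothing=0$. For $g\in G$, put
\[
|g|_K=\mu\{x:\rho_K(x,xg)>0\}.
\]

\begin{lem}\label{rho}
\leavevmode
\begin{enumerate}
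\item Let $x_0,x_1,\ldots,x_n=x_0$ lie in one orbit. If the maximum of the numbers $\rho_K(x_{i-1},x_i)$ is positive, it is attained for at least two values of $i$.
\item For $g\in G$ and Borel $Z\subseteq X$, the function $\lambda\mapsto\mu\{x\in Z:\rho_K(x,xg)>\lambda\}$ is continuous on $[0,1]$ and vanishes at $1$.
\item If $g\notin K$, then $|g|_K=1$.
\item If $G$ is the increasing union of subgroups $K_n$, then $|g|_{K_n}\to0$ for every $g\in G$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) By additivity, each edge lies in an even number of the sets $\gamma(x_{i-1},x_i)$. Apply this to the edge that gives the maximum.

(2) For $\lambda>0$, the set $\{x:\rho_K(x,xg)=\lambda\}$ is contained in a single orbit, so it is null.

(3) The finite graph $\gamma(x,xg)$ has $x$ and $xg$ as its only vertices of odd degree, so it contains a path between them. By freeness, this path leaves $xK$.

(4) For each $x$, the finitely many edges of $\gamma(x,xg)$ are edges of $E_{K_n}$ for large $n$.
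\end{proof}

\begin{lem}\label{count}
Let $I$ be a finite set, and give $X\times I$ the product $m$ of $\mu$ and counting measure. Let $\U,\V\subseteq X\times I$ be disjoint Borel sets, and let $f\colon\U\cup\V\to[0,1)$ be Borel. Suppose that
\begin{enumerate}[label=(\roman*)]
\item whenever $f(x,i)>0$, we have $f(x,i)=\iota(e)$ for an edge $e$ in the orbit of $x$;
\item there is an acyclic graph on $\U\cup\V$ in which every $v\in\V$ with $f(v)>0$ has at least two neighbors $u\in\U$ with $f(u)=f(v)$.
\end{enumerate}
Then for every $\lambda\ge0$,
\[
m\{v\in\V:f(v)>\lambda\}\le m\{u\in\U:f(u)>\lambda\}.
\]
\end{lem}
\begin{proof}
Fix a Borel linear order on $X$. When $f(z)>\lambda$, let $o(z)$ be the smaller endpoint of the edge $\iota^{-1}(f(z))$. Put $\U_x=\U\cap o^{-1}(x)$ and $\V_x=\V\cap o^{-1}(x)$. By (i), these are subsets of $xG\times I$. By invariance of $\mu$, the two sides of the desired inequality are therefore $\int|\V_x|\,d\mu(x)$ and $\int|\U_x|\,d\mu(x)$.

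Let $W\subseteq\V_x$ be finite. By (ii), we can choose two neighbors in $\U_x$ for each point of $W$. This gives a finite forest with $2|W|$ edges and at most $|W|+|\U_x|$ vertices, so $|W|\le|\U_x|$. Thus $|\V_x|\le|\U_x|$ for all $x$.
\end{proof}

\subsection{The words \texorpdfstring{$w_{\bar a}$}{w}}

Let $t$ and $\bar a=(a_1,\ldots,a_r)$ be elements of a group, where $r\ge0$. Put $a_0=1$ and
\[
w_{\bar a}(t)=ta_0\,ta_1\cdots ta_r\,t.
\]
Let $p_0=1$ and $p_{i+1}=p_ita_i$ for $0\le i\le r$, and write $P(t)=\{p_0,\ldots,p_{r+1}\}$. Thus $w_{\bar a}(t)=p_{r+1}t$. The walk that spells $w_{\bar a}(t)$ from a point $x$ consists of the $t$-steps starting at $xp_0,\ldots,xp_{r+1}$ and one step for each of $a_1,\ldots,a_r$. If $(t,\bar a)$ is free, then $p_1,\ldots,p_{r+1}$ is another basis of $\langle t,\bar a\rangle$.

In the next two lemmas, $\langle t,\bar a\rangle$ has a pmp action on $(X,\mu)$.

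\begin{lem}\label{boundary}
If $U,V\subseteq X$ are Borel and $Up^{-1}\subseteq V$ for all $p\in P(t)$, then
\[
\partial_{\bar a}U\le4(\mu(V)-\mu(U)).
\]
\end{lem}
\begin{proof}
Put $\delta=\mu(V)-\mu(U)$. For $0\le i\le r$ we have $\mu(Up_i^{-1}\sd Up_{i+1}^{-1})\le2\delta$. Translating by $p_{i+1}$ gives $\mu(Uta_i\sd U)\le2\delta$. Translating the case $i=0$ by $a_i$ gives $\mu(Uta_i\sd Ua_i)\le2\delta$. Now add.
\end{proof}

\begin{lem}[\cite{Ope26}]\label{sweep}
Let $N\ge r+2$, and let $h\colon X\to\Z/N\Z=\{0,\ldots,N-1\}$ satisfy $h(xt)=h(x)+1$ and $h(xa_i)=h(x)$. Let $Y\subseteq X$ be $\langle t,\bar a\rangle$-invariant. Suppose that an equivalence relation $S$ contains the following pairs, for $x\in Y$:
\begin{itemize}
\item $(x,xa_i)$, for every $i$;
\item $(x,xt)$, if $h(x)\le r$;
\item $(x,xw_{\bar a}(t))$, if $h(x)\le N-r-2$.
\end{itemize}
Then $(y,yt)\in S$ for every $y\in Y$.
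\end{lem}
\begin{proof}
Induct on $h(y)$. If $h(y)>r$, then $x=yp_{r+1}^{-1}$ has height $h(y)-r-1\le N-r-2$. The walk spelling $p_{r+1}$ from $x$ to $y$ only uses $t$-steps that start at heights below $h(y)$. So $(x,y)\in S$, and also $(x,yt)=(x,xw_{\bar a}(t))\in S$.
\end{proof}

\section{Outer actions of locally free groups}\label{secLF}

\subsection{The group}

Let $L$ be a finitely generated free group and let $c,d,a_1,\ldots,a_r\in L$. The morphism
\[
L*\langle s\rangle\to L*\langle t\rangle,\qquad s\mapsto c\,w_{\bar a}(t)\,d,
\]
which is the identity on $L$, is injective. Indeed, after changing the free generator $s$ we may assume that $c=d=1$. Then reduced words go to reduced words, since $w_{\bar a}(t)$ begins and ends with $t$ and does not involve $t^{-1}$. The image does not contain $t$, since the exponent sum of $t$ on it is divisible by $r+2$. We call this inclusion a \textbf{root extension}.

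\begin{defn}
A \textbf{tower} over a tuple $(c,d,\bar a)$ in a group is a sequence $(t_j)_{j\ge0}$ of elements of infinite order such that, for all $j$,
\[
\langle c,d,\bar a,t_j\rangle=\langle c,d,\bar a\rangle*\langle t_j\rangle
\quad\text{and}\quad
t_j=c\,w_{\bar a}(t_{j+1})\,d.
\]
\end{defn}

\begin{prop}\label{group}
There is a chain $1=K_0\le K_1\le\cdots$ of finitely generated free groups, with union $G$, such that
\begin{enumerate}
\item each inclusion is a root extension or has the form $K_{n+1}=K_n*\Z$, and the second case occurs infinitely often;
\item over every tuple $(c,d,\bar a)$ in $G$ there is a tower that is not contained in any $K_n$.
\end{enumerate}
\end{prop}
\begin{proof}
Each $K_n$ will come with an ordered basis $(y_1,\ldots,y_k)$, and to each index $i\le k$ will be attached a tuple $(c,d,\bar a)$ in $\langle y_1,\ldots,y_{i-1}\rangle$. We use two operations.

The first appends a new free generator and attaches to its index a chosen tuple from the current group. The second \emph{advances} an index $i$: it replaces $y_i$ by a new generator $y_i'$ with $y_i=c\,w_{\bar a}(y_i')\,d$, where $(c,d,\bar a)$ is the tuple attached to $i$. This is a root extension. Under it, the subgroup generated by each initial segment of the basis can only grow, so the requirement on attached tuples is preserved.

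Schedule the operations so that every finite tuple of length at least two in every $K_n$ is eventually attached to an index, and every index is advanced infinitely often. Then (1) holds. The successive values of the $i$-th basis element form a tower over the tuple attached to $i$. Each of them lies outside the group built before it was introduced, which gives (2).
\end{proof}

For the rest of this section, $G=\bigcup_nK_n$ is this group. It is locally free and non-amenable, and $\rank K_n\to\infty$.

\subsection{Treeability}

\begin{prop}\label{treeable}
The group $G$ has a free pmp action with a treeing of infinite cost.
\end{prop}
\begin{proof}
For each root extension $K_n\le K_{n+1}=L*\langle t\rangle$ and each $N$, let $K_{n+1}$ act on $\Z/N\Z$ with $L$ acting trivially and $t$ adding $1$. By co-induction, choose a free pmp action of $G$ on $(X,\mu)$ whose restrictions factor onto all these actions.

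\medskip
\noindent\emph{Claim. For every treeing $T$ of $E_{K_n}$ and every $\varepsilon>0$, there is a treeing $T'$ of $E_{K_{n+1}}$ with $\nu(T\setminus T')<\varepsilon$.}
\medskip

If $K_{n+1}=K_n*\Z$, add the edges of the new generator to $T$. Otherwise $K_{n+1}=L*\langle t\rangle$ and $K_n=L*\langle w\rangle$, where $w=w_{\bar a}(t)$. Take $N$ large, and let $h\colon X\to\Z/N\Z$ be the factor map. Let $D$ consist of the edges given by a basis of $L$ and the edges $\{x,xw\}$ with $h(x)\le N-r-2$. Let $D'$ consist of the edges $\{x,xt\}$ with $h(x)\le r$. By Lemma \ref{sweep}, $D\cup D'$ is a graphing of $E_{K_{n+1}}$. Its cost is
\[
\rank L+\frac{N-r-1}N+\frac{r+1}N=\rank K_{n+1},
\]
so it is a treeing by Theorem \ref{cost}.

Let $S\subseteq E_{K_n}$ be the equivalence relation generated by $D$. By Lemma \ref{subtree}, $S$ has a treeing $D''$ that contains all edges of $T$ which are edges of $S$. Then $T'=D''\cup D'$ is a treeing of $E_{K_{n+1}}$, because we have only replaced disjoint subtrees of $D\cup D'$ by other trees on the same vertex sets.

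If $g\in K_n$ is a word with $\ell$ occurrences of $w^{\pm1}$, then
\[
\mu\{x:(x,xg)\notin S\}\le\ell(r+1)/N.
\]
Since $\nu(T)=\rank K_n$ is finite, there is a finite $\Sigma\subseteq K_n$ such that, apart from a set of cost less than $\varepsilon/2$, the edges of $T$ have the form $\{x,xg\}$ with $g\in\Sigma$. Thus $\nu(T\setminus T')<\varepsilon$ for large $N$. This proves the claim.

\medskip
Enumerate $G=\{g_0,g_1,\ldots\}$. Starting with $T_0=\varnothing$, we choose treeings $T_n$ of $E_{K_n}$ such that
\begin{enumerate}[label=(\roman*)]
\item $\nu(T_n\setminus T_{n+1})<2^{-n}$;
\item for each $g\in K_n\cap\{g_0,\ldots,g_n\}$, the $T_n$-path from $x$ to $xg$ is contained in $T_{n+1}$, for all $x$ outside a set of measure less than $2^{-n}$.
\end{enumerate}
To obtain (ii), choose a finite $\Sigma\subseteq K_n$ such that, for $x$ outside a set of measure less than $2^{-n-1}$, all these paths lie in $x\Sigma$. The set of $x$ for which $x\Sigma$ meets an edge of $T_n\setminus T_{n+1}$ has measure at most $2|\Sigma|\,\nu(T_n\setminus T_{n+1})$. By the claim, we can make this less than $2^{-n-1}$.

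Put $T=\bigcup_k\bigcap_{n\ge k}T_n$. Every finite subset of $T$ is contained in some $T_n$, so $T$ is acyclic. By (ii) and the Borel--Cantelli lemma, for every $g$ and almost every $x$, the $T_n$-path from $x$ to $xg$ is eventually constant, and hence lies in $T$. So $T$ is a treeing of $E_G$. Finally, (i) gives $\nu(T)\ge\rank K_k-2$ for every $k$.
\end{proof}

\subsection{Strongly ergodic actions}

In the next two lemmas, $(t_j)$ is a tower in $G$ over a \emph{free} tuple $(c,d,\bar a)$. The letters $c$ and $d$ are there to make the following graph acyclic.

\begin{lem}\label{forest}
Let $G$ act freely on $X$ and let $k\ge1$. Form a graph with vertices $u_j(x)$, for $0\le j\le k$, and $v_j(x)$, for $1\le j\le k$, where $x\in X$, by joining $v_j(x)$ to
\[
u_{j-1}(xc^{-1})\qquad\text{and}\qquad u_j(xp)\quad(p\in P(t_j)).
\]
This graph is acyclic.
\end{lem}
\begin{proof}
The graph covers a finite multigraph $Q$ with vertices $u_j$ and $v_j$. In $Q$ there is an edge from $v_j$ to $u_{j-1}$ labeled $c^{-1}$, and an edge from $v_j$ to $u_j$ labeled $p$ for each $p\in P(t_j)$. Reading labels gives a morphism $\phi\colon\pi_1(Q,u_0)\to G$. A cycle upstairs would project to a non-backtracking closed path in $Q$, whose label is $1$ by freeness of the action. So it suffices to show that $\phi$ is injective.

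The edges labeled $c^{-1}$ and $p_0=1$ form a spanning tree of $Q$, in which the paths from $u_0$ to $v_j$ and to $u_j$ have label $c^j$. Write $g^{(j)}=c^jgc^{-j}$. Then $\pi_1(Q,u_0)$ is free of rank $k(r+1)$, and its image is generated by the elements $p^{(j)}$ with $p\in P(t_j)$ and $1\le j\le k$. Equivalently, it is generated by the elements $a_i^{(j)}$ and $t_j^{(j)}$ with $1\le i\le r$ and $1\le j\le k$.

For $2\le j\le k$, the defining relation of the tower gives
\[
t_{j-1}^{(j-1)}=w_{\bar a}(t_j)^{(j)}\,(dc)^{(j)}.
\]
Hence the image is also generated by the $k(r+1)$ elements
\[
a_i^{(j)}\quad(1\le i\le r,\ 1\le j\le k),\qquad (dc)^{(j)}\quad(2\le j\le k),\qquad t_k^{(k)}.
\]
The tuple $(c,dc,\bar a,t_k)$ is free, so the conjugates of $dc,a_1,\ldots,a_r,t_k$ by powers of $c$ form a free family. Thus $\phi$ maps onto a free group of rank $k(r+1)$. Finitely generated free groups are Hopfian, so $\phi$ is injective.
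\end{proof}

\begin{lem}\label{window}
Fix a free pmp action of $G$ with an additive combing, and let $K\le G$. In the notation of Section \ref{secCount}, put
\[
\kappa=|c|_K+|d|_K+|a_1|_K+\cdots+|a_r|_K,\qquad
U_j(\lambda)=\{x:\rho_K(x,xt_j)>\lambda\}.
\]
Then for all $i\ge0$, $k\ge1$ and $\lambda\ge0$,
\[
\sum_{j=i+1}^{i+k}\partial_{\bar a}U_j(\lambda)\le4\bigl(|t_i|_K+k\kappa\bigr).
\]
\end{lem}
\begin{proof}
A tail of a tower is a tower, so we may assume that $i=0$. On the graph of Lemma \ref{forest}, put $f(u_j(x))=\rho_K(x,xt_j)$, and let $f(v_j(x))$ be the maximum of $f$ over the neighbors of $v_j(x)$.

Given $j$ and $x$, consider the closed walk that starts at $xc^{-1}$, spells $c\,w_{\bar a}(t_j)\,d$, and then returns from $xc^{-1}t_{j-1}$ to $xc^{-1}$ in a single step. It has one step for each neighbor of $v_j(x)$, and the value of $\rho_K$ on this step is the value of $f$ at that neighbor. It has one further step for each of $c,d,a_1,\ldots,a_r$. Let $Z_j$ be the set of $x$ for which $\rho_K$ is positive on one of these further steps. Then $\mu(Z_j)\le\kappa$. If $x\notin Z_j$ and $f(v_j(x))>0$, then by Lemma \ref{rho}(1), at least two neighbors of $v_j(x)$ have the same value of $f$ as $v_j(x)$.

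We can therefore apply Lemma \ref{count}, with $\U$ the set of all $u_j(x)$ and $\V$ the set of all $v_j(x)$ with $x\notin Z_j$. Writing $V_j=\{x:f(v_j(x))>\lambda\}$, we obtain
\[
\sum_{j=1}^k\bigl(\mu(V_j)-\kappa\bigr)\le\sum_{j=0}^k\mu(U_j(\lambda)).
\]
Since $\mu(U_0(\lambda))\le|t_0|_K$, this gives
\[
\sum_{j=1}^k\bigl(\mu(V_j)-\mu(U_j(\lambda))\bigr)\le|t_0|_K+k\kappa.
\]
Finally, $U_j(\lambda)p^{-1}\subseteq V_j$ for every $p\in P(t_j)$, so Lemma \ref{boundary} finishes the proof.
\end{proof}

\begin{thm}\label{noSE}
No strongly ergodic free pmp action of $G$ has an additive combing.
\end{thm}
\begin{proof}
Suppose that there is such an action. Choose a basis $\Sigma_1$ of some $K_n$ and $\varepsilon_1\in(0,1]$ such that $\partial_{\Sigma_1}U\ge\varepsilon_1$ whenever $\mu(U)=\frac12$. Put $\theta=\varepsilon_1/9$. Choose a basis $\Sigma_2$ of some $K_{n'}$ with $n'\ge n$, and $\varepsilon_2>0$, such that $\partial_{\Sigma_2}U\ge\varepsilon_2$ whenever $\theta\le\mu(U)\le\frac12$.

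By Proposition \ref{group}(1), there is a free triple $(g,c,d)$ with
\[
\langle K_{n'},g,c,d\rangle=K_{n'}*\langle g,c,d\rangle.
\]
Let $\bar a$ list the elements of $\Sigma_1$ and of $g^{-1}\Sigma_2g$. Then $(c,d,\bar a)$ is free. Since $\partial_{g^{-1}\Sigma_2g}U=\partial_{\Sigma_2}(Ug^{-1})$, we have
\begin{align}
\mu(U)=\tfrac12&\implies\partial_{\bar a}U\ge9\theta,\label{e1}\\
\theta\le\mu(U)\le\tfrac12&\implies\partial_{\bar a}U\ge\varepsilon_2.\label{e2}
\end{align}

Take a tower $(t_j)$ over $(c,d,\bar a)$ that is not contained in any $K_\ell$, and fix an integer $k>8\theta/\varepsilon_2$. By Lemma \ref{rho}(4), we can choose $K=K_\ell$ so large that $|t_0|_K\le\theta$ and $k\kappa\le\theta$, where $\kappa$ is as in Lemma \ref{window}.

Suppose that $|t_i|_K\le\theta$ for some $i$. By Lemma \ref{window},
\begin{equation}\label{e3}
\sum_{j=i+1}^{i+k}\partial_{\bar a}U_j(\lambda)\le8\theta\qquad\text{for all }\lambda\ge0.
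\end{equation}
This has two consequences. First, $|t_j|_K<\frac12$ whenever $i<j\le i+k$. Otherwise Lemma \ref{rho}(2) would give $\lambda$ with $\mu(U_j(\lambda))=\frac12$, and \eqref{e1} would contradict \eqref{e3}. Second, some $j$ in this range has $\partial_{\bar a}U_j(0)\le8\theta/k<\varepsilon_2$. As $\mu(U_j(0))=|t_j|_K<\frac12$, it follows from \eqref{e2} that $|t_j|_K<\theta$. So the argument can be repeated with this $j$ in place of $i$.

Starting with $i=0$, we conclude that $|t_j|_K<\frac12$ for every $j$. But some $t_j$ lies outside $K$, and then $|t_j|_K=1$ by Lemma \ref{rho}(3). This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainA}]
Part (1) follows from Proposition \ref{treeable} and Theorem \ref{cost}. Part (2) follows from Theorem \ref{noSE}. For (3), suppose that $\alpha_G$ lifts. Apply Theorem \ref{test} with $H=G$ and restrict to the resulting invariant set. This gives a strongly ergodic free pmp action with an additive combing, contrary to Theorem \ref{noSE}.
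\end{proof}

\section{Outer actions of groups of finite cost}\label{secFC}

\subsection{The group}

Let $F$ be the free group on $a,b$. Let $B$ be the union of a chain $B_1\le B_2\le\cdots$ with $B_n\cong(\Z/2\Z)^n$, and let $\beta\mapsto\beta'$ be an isomorphism of $B$ with another copy $B'$. For $n\ge1$, let $\langle t_n\rangle$ be infinite cyclic and put
\[
H=F*B*B',\qquad H_n=F*B_n*B_n',\qquad J_n=F*\langle t_n\rangle*B_n.
\]
Let $s_n=w_{(a,b)}(t_n)=t_n^2at_nbt_n$. The triple $(a,b,s_n)$ is free, so there is an embedding $H_n\to J_n$ that is the identity on $F*B_n$ and sends $\beta'$ to $s_n^{-1}\beta s_n$.

Let $\Lambda$ be obtained from $H$ by amalgamating every $J_n$ along $H_n$. Thus $\Lambda$ is the fundamental group of a star of groups with center $H$, and
\[
\Lambda=\bigl\langle H,t_1,t_2,\ldots\ \big|\ \beta s_n=s_n\beta'\text{ for }n\ge1,\ \beta\in B_n\bigr\rangle.
\]
The subgroups $\Lambda_n=\langle H,t_1,\ldots,t_{n-1}\rangle$ increase to $\Lambda$. The exponent sum of $t_n$ is a morphism $\Lambda\to\Z$ vanishing on $\Lambda_n$, so $t_n\notin\Lambda_n$.

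\subsection{Treeability}

\begin{prop}\label{five}
The group $\Lambda$ has a free pmp action with a treeing of cost $5$.
\end{prop}
\begin{proof}
Fix $n$, write $t=t_n$ and $s=s_n$, and put $N=3(2^{n+1}-1)$. We define a pmp action of $J_n$ on
\[
Z_n=\N\times\Z/N\Z\times[0,1].
\]
Call the first coordinate the \emph{level} and the second the \emph{height}. Level $\ell\ge0$ has weight $2^{-\ell-1}$, and the other coordinates are uniform. Let $F$ act trivially, and let $t$ add $1$ to the height.

Call a point \emph{high} if its height is $N-3$, $N-2$ or $N-1$, and \emph{low} otherwise. As $N-3=6(2^n-1)$, the low points of level $\ell+1$ have exactly $2^n-1$ times the measure of the high points of level $\ell$. So we can let $B_n$ act freely, preserving the measure, in such a way that each orbit consists either of
\begin{enumerate}[label=(\roman*)]
\item low points of level $0$, or
\item one high point of some level $\ell$ and $2^n-1$ low points of level $\ell+1$.
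\end{enumerate}

By co-induction, take a free pmp action of $\Lambda$ on $X$ whose restriction to $J_n$ factors onto $Z_n$, for every $n$. Keeping $n$ fixed, pull the above notions back to $X$. Let $\Theta_n$ consist of the edges $\{x,xt\}$ with $x$ of height $0$, $1$ or $2$, and the edges $\{y,ys\}$ with $y$ in a Borel transversal for the $B_n$-orbits of type (i). Then
\[
\nu(\Theta_n)=\frac3N+\frac{N-3}{2^{n+1}N}=2^{-n}.
\]

Let $S$ be the equivalence relation generated by $E_{H_n}$ and $\Theta_n$, and put $W=\{x:(x,xs)\in S\}$. The set $W$ is $B_n$-invariant, since $x\beta s=xs\beta'$. Hence it contains the low points of level $0$. Suppose that it contains the low points of level $\ell$. By Lemma \ref{sweep}, $(x,xt)\in S$ for all $x$ of level $\ell$. So $W$ contains the high points of level $\ell$, and therefore the low points of level $\ell+1$. By induction, $S=E_{J_n}$.

The relation $E_{H_n}$ has a treeing of cost $4-2\cdot2^{-n}$, and $E_{J_n}$ has cost $4-2^{-n}$. By Theorem \ref{cost}, adding $\Theta_n$ to a treeing of $E_{H_n}$ gives a treeing of $E_{J_n}$. Thus $\Theta_n$ induces a tree on the set of $H_n$-orbits inside each $J_n$-orbit.

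Inside a $\Lambda$-orbit, the $H$-orbits and the $J_n$-orbits, for all $n$, are the vertices of a copy of the Bass--Serre tree, whose edges are the $H_n$-orbits. Remove each $J_n$-vertex and join its neighbors by the tree induced by $\Theta_n$. The result is a tree on the set of $H$-orbits. Hence the union of the $\Theta_n$ with a treeing of $E_H$ is a treeing of $E_\Lambda$. Its cost is $4+\sum_{n\ge1}2^{-n}=5$.
\end{proof}

\subsection{Strongly ergodic components}

\begin{prop}\label{noSE2}
In a free pmp action of $\Lambda$ with an additive combing, $F$ is not strongly ergodic on any $F$-invariant set of positive measure.
\end{prop}
\begin{proof}
Let $Z$ be an $F$-invariant set of positive measure, and fix $k\ge1$. By Lemma \ref{rho}(4), there is $n\ge k$ such that $K=\Lambda_n$ satisfies
\[
\sum_{g\in\{a,b\}\cup B_k\cup B_k'}|g|_K\le2^{-k}.
\]
Write $t=t_n$ and $s=s_n$. Let $Y$ be a Borel transversal for $E_{B_k}$, so that $\mu(Y)=2^{-k}$, and let $\bar x$ be the point of $Y\cap xB_k$.

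Form a graph with vertices $u(x)$ and $v(x)$ for $x\in X$, and $u'(y)$ for $y\in Y$. Join $v(x)$ to $u'(\bar x)$ and to $u(xp)$ for each $p\in P(t)$. The non-identity elements of $P(t)$ are a basis of $\langle a,b,t\rangle$. So without the vertices $u'(y)$, this graph is a forest with one component for each $\langle a,b,t\rangle$-orbit. Contracting these components in the full graph leaves copies of the Bass--Serre tree of $\langle a,b,t\rangle*B_k$. Hence the full graph is acyclic.

Put $f(u(x))=\rho_K(x,xt)$ and $f(u'(y))=\rho_K(y,ys)$, and let $f(v(x))$ be the maximum of $f$ over the neighbors of $v(x)$. If $\bar x=x\beta$, consider the closed walk that spells $s$ from $x$ to $xs$ and then visits
\[
xs\beta'=\bar xs,\qquad\bar x,\qquad x.
\]
It has one step for each neighbor of $v(x)$, and four further steps, labeled $a$, $b$, $\beta'$ and $\beta^{-1}$. For $x$ outside a set of measure at most $2^{-k}$, the function $\rho_K$ vanishes on these four steps. By Lemma \ref{rho}(1), we may apply Lemma \ref{count} to the vertices $v(x)$ with $x$ outside this set. Writing $U(\lambda)=\{x:f(u(x))>\lambda\}$ and $V(\lambda)=\{x:f(v(x))>\lambda\}$, we get
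\[
\mu(V(\lambda))-2^{-k}\le\mu(U(\lambda))+\mu(Y).
\]
By Lemma \ref{boundary}, $\partial_{(a,b)}U(\lambda)\le8\cdot2^{-k}$ for every $\lambda\ge0$.

Since $t\notin K$, parts (2) and (3) of Lemma \ref{rho} give $\lambda$ with $\mu(U(\lambda)\cap Z)=\frac12\mu(Z)$. As $Z$ is $F$-invariant, $\partial_{(a,b)}(U(\lambda)\cap Z)\le8\cdot2^{-k}$. Since $k$ was arbitrary, $F$ is not strongly ergodic on $Z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainB}]
By Proposition \ref{five} and Theorem \ref{cost}, $\Lambda$ is orbit equivalent to $\F_5$. By Proposition \ref{noSE2} and Theorem \ref{test}, applied to the subgroup $F$, the outer action $\alpha_\Lambda$ has no lift.
\end{proof}

\section{Summary and open problems}

The following is now known about how $\G$ sits in the class of treeable groups.
\begin{itemize}
\item $\G$ consists of treeable groups \cite{FKS22}, but not of all of them (Theorem \ref{mainA}).
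\item $\G$ is not closed under orbit equivalence, even among groups of finite cost (Theorem \ref{mainB}).
\item An increasing union of groups in $\G$ need not be in $\G$, even if it is treeable (Theorem \ref{mainA}).
\end{itemize}

\begin{prob}
Is every finitely generated treeable group in $\G$?
\end{prob}

The proof of \cite[Proposition 4.11]{FKS22} shows that every group in $\G$ has a free pmp action on $[0,1]^{\F_\infty}$ whose orbits are contained in those of the shift. The groups $G$ and $\Lambda$ have no such action: it would be treeable by Lemma \ref{subtree}, and Theorem \ref{CI} would then contradict Theorem \ref{noSE} or Proposition \ref{noSE2}. So this necessary condition is strictly stronger than treeability.

\begin{prob}
Does the existence of such an action characterize $\G$?
\end{prob}

\begin{prob}
Do $G$ and $\Lambda$ belong to Popa's class $\mathcal{VC}$?
\end{prob}

\section{Additional topics}

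\subsection{Other hyperfinite relations}\label{secHF}

\begin{proof}[Proof of Corollary \ref{mainC}]
The implication (1) $\implies$ (2) is contained in \cite[Theorem 1.1]{FKS22}, and (2) $\implies$ (3) is trivial. Suppose that $E$ is not compressible. By Nadkarni's theorem and the ergodic decomposition, $E$ is uniquely ergodic on some invariant Borel set $Y$. By \cite{DJK94}, its restriction to $Y$ is isomorphic to $E_0$. Let the group of Theorem \ref{mainA} act by $\alpha_G$ on $Y/E$ and trivially on the remaining classes. A lift of this outer action would restrict to a lift of $\alpha_G$, so (3) fails.
\end{proof}

\subsection{A lifting property equivalent to treeability}

Outer actions $\alpha$ on $X/E$ and $\beta$ on $X'/E'$ have a product $\alpha\times\beta$, which is an outer action on $(X\times X')/(E\times E')$.

\begin{prop}\label{twist}
A group $\Gamma$ is treeable if and only if there is a morphism $\beta\colon\Gamma\to\Aut_B(E_0)$ such that $\alpha\times\beta$ lifts for every outer action $\alpha$ of $\Gamma$.
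\end{prop}
\begin{proof}
Let $\Phi$ be the free group on the set $\Gamma$, and let $\pi\colon\Phi\to\Gamma$ be the natural map.

Suppose that $\Gamma$ has a free pmp action on $Y$ with a treeing. Orient the tree edges using a Borel linear order, and label an edge oriented from $y$ to $yg$ by the generator $g$ of $\Phi$. Reading labels along paths gives a Borel cocycle $\tau\colon Y\times\Gamma\to\Phi$ with $\pi(\tau(y,g))=g$. Let $\Gamma$ act diagonally on $Y^\Z$. This action commutes with the shift. As in the proof of Theorem \ref{test}, the orbit relation of the shift is isomorphic to $E_0$ on a conull Borel set invariant under both actions. This defines $\beta$. Given an outer action $\alpha$ on $X/E$, lift $\alpha\circ\pi$ to an action of the free group $\Phi$ on $X$. Then
\[
(x,z)g=(x\,\tau(z_0,g),\ zg)
\]
is a lift of $\alpha\times\beta$.

Conversely, suppose that $\beta$ is given. Take a free pmp action of $\Phi$ on $X$, and let $\alpha$ be the outer action of $\Gamma$ on $X/E_{\ker\pi}$. In a lift of $\alpha\times\beta$, each $g\in\Gamma$ moves the first coordinate of every point by an element of $\pi^{-1}(g)$. So the lift is free, and each of its orbits projects injectively into a $\Phi$-orbit. The lift preserves the product measure, since $\beta$ preserves the unique $E_0$-invariant probability measure. Finally, applying the construction in Lemma \ref{subtree} to the projection of each orbit, inside the Cayley tree of $\Phi$, gives a treeing of the lift.
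\end{proof}

\end{document}
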